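# The algebraic heat kernel beyond symmetric spaces, and its large orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramidi expressed the diagonal heat kernel coefficients of a symmetric space as a Gaussian average over the holonomy algebra. We prove a formula of this kind for all coefficients, on and off the diagonal, on every naturally reductive space of any signature, with gauge fields and a potential. It yields a closed five-manifold that is not locally symmetric but has all the heat invariants of $S^2\times S^3$. We also determine the large-order behavior of the coefficients on every Riemannian symmetric space. This proves and sharpens a conjecture of Gilkey and Miatello.

## I. INTRODUCTION

The local part of the one-loop effective action on a $d$-dimensional manifold is governed by the short-time expansion of the kernel of $U(t)=\exp t(\Box-Q)$,

$$U(t|x,x)\sim(4\pi t)^{-d/2}\,\Omega(t),\qquad \Omega(t)=\sum_{k\ge0}a_kt^k. \tag{1.1}$$

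On a general background only a few of the Hadamard–Minakshisundaram–De Witt–Seeley (HMDS) coefficients $a_k$ have been written out. For the scalar Laplacian on a symmetric space, Avramidi (Ref. 1) found all of them:

$$\Omega(t)=e^{(R/8+R_H/6)t}\left\langle j(F(\omega))^{1/2}\,j(D(\omega))^{-1/2}\right\rangle_t,\qquad j(A)=\det\frac{\sinh(A/2)}{A/2}. \tag{1.2}$$

Here $\omega$ is a Gaussian variable in the holonomy algebra, $F$ and $D$ are its adjoint and tangent representations, and $R$ and $R_H$ are the scalar curvatures of the space and of the holonomy group. (The coefficients called $a_k$ in Ref. 1 are $(-1)^kk!$ times ours.)

Avramidi later included bundles with parallel curvature (Ref. 2). Bismut proved an exact formula of the same shape for all semisimple orbital integrals on symmetric spaces of noncompact type (Ref. 3). These results require a parallel Riemann tensor and a positive metric. For quotients of compact groups there is also the classical method of integrating the group heat kernel over the isotropy subgroup (Ref. 4), and Hong used the Duflo isomorphism to derive the local index theorem on such quotients (Ref. 5).

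Much less is known about the size of the coefficients. The bound $|a_k|\le C^kk!$ holds on closed analytic manifolds (Ref. 6). Gilkey and Miatello (Ref. 7) showed that $\Omega$ is an exponential times a polynomial when the Plancherel density is polynomial. They also showed that $|a_k|=(C+o(1))^kk!$ on even-dimensional spaces of rank one. They conjectured that $|a_k|\ge C^kk!$, for some $C>0$ and all large $k$, on every irreducible symmetric space of noncompact type with nonpolynomial Plancherel density. Recent work on resurgence (Ref. 8) relates the divergence to complex geodesics, conditionally in general and explicitly on the hyperbolic plane.

This paper has two main results.

1. Theorem 1 extends (1.2) to naturally reductive spaces, whose Riemann tensor need not be parallel. It holds off the diagonal and in any signature, with no compactness assumption or analytic continuation. The proof is a formal, algebraic version of the integration in Ref. 4. One consequence is that heat invariants cannot detect local symmetry (Corollary 2).
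2. Theorem 2 gives the asymptotics of $a_k$ as $k\to\infty$ on all Riemannian symmetric spaces, including reducible ones. It proves the conjecture of Ref. 7 and identifies the growth rate.

## II. COVARIANTLY CONSTANT BACKGROUNDS WITH TORSION

Let $(M,g)$ have any signature. Let $\Box=g^{\mu\nu}\nabla_\mu\nabla_\nu$ act on a vector bundle with fiber $V$ and curvature $\mathcal R$, and let $Q$ be an endomorphism of the bundle. Take normal coordinates $X$ at a fixed point and trivialize the bundle by radial parallel transport. The formal heat kernel is the solution of $(\partial_t-\Box+Q)U=0$ of the form

$$U=(4\pi t)^{-d/2}e^{-X^2/4t}\,\Omega(t|X),\qquad \Omega(t|X)=\sum_{k\ge0}a_k(X)t^k,\qquad a_0(0)=1. \tag{2.1}$$

The equation is equivalent to the recursion

$$\left(k+X\cdot\partial+\tfrac14X\cdot\partial\log|\det g|\right)a_k=(\Box-Q)a_{k-1},\qquad a_{-1}=0,$$

which determines the Taylor series of every $a_k(X)$ uniquely. For a positive metric, (2.1) is the asymptotic expansion of the heat kernel. For a Lorentzian metric, with $t=is$, it is the Schwinger–De Witt expansion (Ref. 9).

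We assume that $TM$ has a metric connection $\nabla$ with totally antisymmetric torsion $T$ and curvature $R^\nabla$ such that

$$\nabla T=0,\qquad\nabla R^\nabla=0,\qquad\nabla\mathcal R=0,\qquad\nabla Q=0. \tag{2.2}$$

The first two conditions define locally naturally reductive spaces. The case $T=0$ is that of Refs. 1 and 2. Other examples are all normal homogeneous spaces, the Heisenberg groups and the Gödel universe.

The torsion is auxiliary. It does not change the geodesics, and on scalars $\Box$ is the ordinary Laplace–Beltrami operator. The tensor $R^\nabla$ differs from the Riemann tensor by terms quadratic in $T$. It is symmetric under exchange of index pairs, and (Ref. 10)

$$R_{ab}=R^\nabla_{ab}+\tfrac14T_{acd}T_b{}^{cd}. \tag{2.3}$$

We write $R$ for the Levi-Civita scalar curvature and $T^2=T_{abc}T^{abc}$.

A background (2.2) is locally determined by $g,T,R^\nabla,\mathcal R,Q$ at one point. Indeed, their components in radially parallel frames are constant, and the structure equations become linear differential equations along rays for the coframe and the connection forms.

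## III. NATURALLY REDUCTIVE SPACES

### A. Algebraic models

A *model* consists of:

- a real Lie algebra $\mathfrak g$ with a nondegenerate invariant symmetric form $\gamma$;
- a subalgebra $\mathfrak h$, of dimension $p$, on which $\beta=\gamma|_{\mathfrak h}$ is nondegenerate;
- a representation $\rho$ of $\mathfrak h$ on $V$, and an endomorphism $Q$ commuting with it.

Put $\mathfrak m=\mathfrak h^\perp$, $d=\dim\mathfrak m$, $g=\gamma|_{\mathfrak m}$ and $Z^2=\gamma(Z,Z)$. For $\omega\in\mathfrak h$, let $F(\omega)$ and $D(\omega)$ be the restrictions of $\operatorname{ad}\omega$ to $\mathfrak h$ and $\mathfrak m$. Indices $A$, $i$, $a$ refer to $\mathfrak g$, $\mathfrak h$, $\mathfrak m$.

A model defines a background (2.2) on the local quotient $G/H$. Sections are functions with $f(uh)=\rho(h)^{-1}f(u)$, and covariant derivatives are the left-invariant fields in $\mathfrak m$. One has

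$$T(X,Y)=-[X,Y]_{\mathfrak m},\quad R^\nabla(X,Y)=-D([X,Y]_{\mathfrak h}),\quad \mathcal R(X,Y)=-\rho([X,Y]_{\mathfrak h}). \tag{3.1}$$

The curves $e^{sX}$, $X\in\mathfrak m$, are horizontal lifts of geodesics. Thus $f(e^X)$ represents the section in the coordinates and gauge of (2.1). On sections the Casimir operator $\mathcal C=\gamma^{AB}e_Ae_B$ is

$$\mathcal C=\Box+C_V,\qquad C_V=\beta^{ik}\rho(e_i)\rho(e_k). \tag{3.2}$$

### B. Curvature

Conversely, every metric satisfying (2.2) comes from a model. We recall the construction of Nomizu and Kostant (Ref. 10), which does not use positivity.

Let $\mathfrak m$ be a tangent space and $\mathfrak h$ the span of the operators $R^\nabla(X,Y)$. They annihilate $T$ and $R^\nabla$, so $\mathfrak h$ is a Lie algebra, the holonomy algebra of $\nabla$. Define brackets on $\mathfrak h\oplus\mathfrak m$ by the action of $\mathfrak h$ and by (3.1). The Bianchi identities give the Jacobi identity. Set

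$$\beta([X,Y]_{\mathfrak h},\omega)=g(\omega X,Y). \tag{3.3}$$

Pair symmetry of $R^\nabla$ makes $\beta$ well defined and symmetric. It is $\mathfrak h$-invariant, and it is nondegenerate because $\mathfrak h$ acts faithfully. By (3.3) and the antisymmetry of $T$, the form $\gamma=\beta\oplus g$ is invariant.

### C. Gauge fields

Keep this model. Let $B\in\mathfrak{so}(\mathfrak m)$ commute with $\mathfrak h$ and annihilate $T$, and consider the more general curvature

$$\mathcal R(X,Y)=-\rho([X,Y]_{\mathfrak h})+i\,g(BX,Y). \tag{3.4}$$

**Lemma 1.** *The background (3.4) comes from a model. If $g$ is positive, the connection unitary and $Q$ Hermitian, then every background (2.2) is locally a direct sum of backgrounds (3.4).*

*Proof.* Extend $B$ by zero on $\mathfrak h$. By (3.3) it is an antisymmetric derivation of $\mathfrak g$. Form the double extension (Ref. 11) $\hat{\mathfrak g}=\mathfrak g\oplus\mathbb RJ\oplus\mathbb RK$, with $K$ central and

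$$[J,Y]=BY,\qquad [Y,Y']_{\hat{\mathfrak g}}=[Y,Y']+\gamma(BY,Y')K.$$

The vectors $J,K$ are null and orthogonal to $\mathfrak g$, with $\gamma(J,K)=1$. Take $\hat{\mathfrak h}=\mathfrak h\oplus\mathbb RJ\oplus\mathbb RK$, $\rho(J)=0$ and $\rho(K)=-i$. Then (3.1) becomes (3.4).

For the second statement, the pairs $(R^\nabla(X,Y),\mathcal R(X,Y))$ span a compact Lie algebra annihilating all the parallel tensors. The kernel $\mathfrak z$ of its projection onto $\mathfrak h$ has a complementary ideal, which defines $\rho$. The $\mathfrak z$-component of the curvature is an equivariant surjection $\Lambda^2\mathfrak m\to\mathfrak z$. Since $\mathfrak z$ acts trivially on $\mathfrak m$, it is central.

On each joint eigenspace of $\mathfrak z$ and $Q$ we therefore have (3.4), with $B$ commuting with $\mathfrak h$. The second Bianchi identity says that the cyclic sum of $g(BT(X,Y),W)$ vanishes. This means that $B$ annihilates $T$. ∎

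## IV. HEAT KERNEL

### A. Heat kernel on the group

Let $C_{ABC}=\gamma([e_A,e_B],e_C)$ and

$$c=\tfrac1{24}C_{ABC}C^{ABC}. \tag{4.1}$$

The next lemma is classical for compact groups (Ref. 4), and in general it belongs to the theory of the Duflo isomorphism (Ref. 12). We include a proof that covers nonreductive algebras.

**Lemma 2.** *Near the identity of $G$, the function*

$$k_t(e^Z)=(4\pi t)^{-(d+p)/2}\,j(\operatorname{ad}Z)^{-1/2}\,e^{-Z^2/4t+ct}$$

*satisfies $\partial_tk_t=\mathcal Ck_t$.*

*Proof.* The operator $\mathcal C$ is the Laplacian of the bi-invariant metric. In exponential coordinates this metric is given by $(\sinh(x/2)/(x/2))^2$ with $x=\operatorname{ad}Z$, and its volume density is $j=j(x)$. The gradient of an invariant function $f$ is annihilated by $x$. Hence, with $\partial^2=\gamma^{AB}\partial_A\partial_B$,

$$\mathcal Cf=j^{-1}\partial^A(j\,\partial_Af)=j^{-1/2}(\partial^2-u)(j^{1/2}f),\qquad u=j^{-1/2}\partial^2j^{1/2}.$$

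It suffices to show that $u=-c$.

Put $\phi=\frac12\log j$ and $\psi(x)=\frac12\coth\frac x2-\frac1x$. Then $u=\partial^2\phi+(\partial\phi)^2$ and $\partial_A\phi=\frac12\operatorname{tr}(\psi(x)\operatorname{ad}e_A)$.

Let $x_1,x_2,x_3$ denote $\operatorname{ad}Z$ acting on the three indices of $C_{ABC}$. For a power series $P(x_1,x_2,x_3)$, put $\Theta[P]=C^{ABC}(PC)_{ABC}$. This functional is invariant under permutations of the variables. By the Jacobi identity it vanishes on multiples of $x_1+x_2+x_3$.

Differentiating the odd series $\psi$ term by term gives

$$\partial^2\phi=-\tfrac12\,\Theta\!\left[\frac{\psi(x_1)+\psi(x_2)}{x_1+x_2}\right].$$

Contracting the Jacobi identity $C_{AB}{}^EC_{CDE}+\text{cycl}(A,B,C)=0$ with $\psi(x)^{AB}\psi(x)^{CD}$ gives

$$(\partial\phi)^2=\tfrac12\,\Theta[\psi(x_1)\psi(x_2)].$$

On $x_1+x_2+x_3=0$, the addition theorem for $\coth$ yields

$$\sum_{\rm cycl}\left(\psi(x_1)\psi(x_2)+\frac{\psi(x_1)+\psi(x_2)}{x_3}\right)=-\frac14.$$

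Therefore $u=-\Theta[1]/24=-c$. ∎

### B. Off-diagonal heat kernel

For a formal power series on $\mathfrak h$, define

$$\langle f\rangle_t=\exp\left(t\beta^{ik}\partial_i\partial_k\right)f\Big|_{\omega=0}. \tag{4.2}$$

For positive $\beta$ this is the termwise average with weight $e^{-\omega^2/4t}$. For $X\in\mathfrak m$ and $\omega\in\mathfrak h$, put

$$Z=\log(e^Xe^\omega),\qquad\Sigma=Z^2-X^2-\omega^2.$$

**Theorem 1.** *For every model, as a formal power series in $X$ and $t$,*

$$\boxed{\;\Omega(t|X)=e^{t(c-C_V-Q)}\left\langle j(F(\omega))\;j(\operatorname{ad}Z)^{-1/2}\;e^{-\Sigma/4t}\;e^{\rho(\omega)}\right\rangle_t.\;} \tag{4.3}$$

*Proof.* We first check that the right side is a power series. If $e^Z$ is multiplied on either side by $e^{sY}$, the derivative of $Z$ at $s=0$ is $Y$ plus an element of $[Z,\mathfrak g]$. So the derivative of $Z^2$ is $2\gamma(Z,Y)$. Since $\mathfrak m\perp\mathfrak h$, every monomial of $\Sigma$ has degree at least two in $X$ and at least two in $\omega$.

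A fixed order in $X$ thus involves finitely many factors $\Sigma/t$, and each $1/t$ is compensated in the average by two factors of $\omega$. Hence the right side of (4.3) is a power series, and its constant term is $1$.

Now use $(X,\omega)\mapsto e^Xe^\omega$ as coordinates on $G$. Consider expressions

$$\Psi=(4\pi t)^{-(d+p)/2}e^{-(X^2+\omega^2)/4t}\,\varphi,$$

where $\varphi$ is a power series in $X$ with coefficients in $\operatorname{End}V[[\omega,t]][t^{-1}]$. The function $k_t$ has this form. Define

$$\int\Psi=(4\pi t)^{-d/2}e^{-X^2/4t}\langle\varphi\rangle_t.$$

This operation commutes with $\partial_X$ and with multiplication by series in $X$. From (4.2) one has $\langle\omega^i\varphi\rangle_t=2t\beta^{ik}\langle\partial_k\varphi\rangle_t$. It follows that $\int$ annihilates $\omega$-derivatives and commutes with $\partial_t$, whatever the signature. Put

$$I(\Psi)=\int j(F(\omega))\,e^{\rho(\omega)}\,\Psi.$$

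For $Y\in\mathfrak g$, write

$$e^{sY}e^X=e^{X+s\xi(X)+O(s^2)}\,e^{s\eta(X)+O(s^2)},\qquad \xi\in\mathfrak m,\quad\eta\in\mathfrak h.$$

The right-invariant field of $Y$ is then $Y^R=\xi\cdot\partial_X+\eta^R$, where $\eta^R$ is the right-invariant field of $\eta(X)$ on $H$. The field $\eta^R$ preserves the Haar measure $j(F(\omega))\,d\omega$, and $\eta^Re^{\rho(\omega)}=\rho(\eta)e^{\rho(\omega)}$. Integration by parts gives

$$I(Y^R\Psi)=\bigl(\xi\cdot\partial_X-\rho(\eta)\bigr)I(\Psi).$$

The operator on the right is exactly the action of $Y^R$ on sections, written in terms of $f(e^X)$. The Casimir operator is the same in left- and right-invariant fields. By (3.2), therefore, $I(\mathcal C\Psi)=(\Box+C_V)I(\Psi)$.

Lemma 2 now shows that $e^{-t(C_V+Q)}I(k_t)$ is annihilated by $\partial_t-\Box+Q$. It has the form (2.1) with $\Omega$ given by (4.3). Uniqueness completes the proof. ∎

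As a check, take the unit two-sphere and $r=|X|$. Then $\omega^2+\Sigma=\frac r2\cot\frac r2\,\omega^2+O(\omega^3)$, and (4.3) gives the Van Vleck factor

$$a_0(X)=\frac{r/2}{\sin(r/2)}\left(\frac r2\cot\frac r2\right)^{-1/2}=\left(\frac r{\sin r}\right)^{1/2}.$$

### C. Heat kernel diagonal

Put $R_H=-\frac14\beta^{ik}\operatorname{tr}F(e_i)F(e_k)$, as in Ref. 1.

**Corollary 1.** *On a naturally reductive space of any signature, with gauge curvature (3.4),*

$$\Omega(t)=\exp\left\{t\left(\frac R8+\frac{R_H}6+\frac{T^2}{96}-C_V-Q\right)\right\}\left\langle\frac{j(F(\omega))^{1/2}}{j(D(\omega)-2itB)^{1/2}}\;e^{\rho(\omega)}\right\rangle_t. \tag{4.4}$$

*Proof.* At $X=0$ we have $Z=\omega$, $\Sigma=0$ and $j(\operatorname{ad}\omega)=j(F(\omega))\,j(D(\omega))$. Splitting the indices in (4.1) gives

$$24c=T^2+3C_{iab}C^{iab}+4R_H.$$

The contraction $C_{iab}C^{iab}$ is the scalar curvature of $\nabla$, which is $R-T^2/4$ by (2.3). This proves (4.4) for $B=0$.

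For general $B$, use the model of Lemma 1. The extension changes none of $c$, $C_V$, $j(F)$. The two new variables, in $\omega+uJ+vK$, are removed by

$$e^{2t\partial_u\partial_v}f(u)e^{-iv}\big|_{u=v=0}=f(-2it).\qquad∎$$

For scalars with $T=0$ this is (1.2). In general, the average in (4.4) contributes $(R-T^2/4)/24-R_H/6+C_V$ at order $t$. Thus $a_1=R/6-Q$, as it must be.

### D. Heat invariants and local symmetry

Fix nonzero real numbers $\lambda,\tau$. Let $\mathfrak m$ have an orthonormal basis $e_1,e_2,e_3$. Let $\mathfrak h=\mathbb RL$, where $L$ sends $e_1,e_2,e_3$ to $e_2,-e_1,0$, and $\beta(L,L)=1/\lambda$. The brackets

$$[e_1,e_2]=2\tau e_3+\lambda L,\qquad[e_2,e_3]=2\tau e_1,\qquad[e_3,e_1]=2\tau e_2$$

define a model $M_{\lambda,\tau}$ with $c=\lambda/4+\tau^2$. The average in (4.4) is the same as for the surface $S_\lambda$ of constant curvature $\lambda$, for which $c=\lambda/4$. Hence

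$$\Omega_{M_{\lambda,\tau}}(t)=e^{\tau^2t}\,\Omega_{S_\lambda}(t). \tag{4.5}$$

For $\lambda>0$, the vectors $e_1,e_2,e_3+\lambda L/2\tau$ span $\mathfrak{su}(2)$, so $M_{\lambda,\tau}$ is a Berger sphere. The coefficients of this particular space were computed from its spectrum in Ref. 13.

**Corollary 2.** *There is a closed homogeneous Riemannian five-manifold that is not locally symmetric and has the same scalar heat trace coefficients, to all orders, as a product of round spheres $S^2\times S^3$.*

*Proof.* The three-sphere of curvature $\tau^2$ has a model with $\mathfrak h=0$, so its series is $e^{\tau^2t}$. The series $\Omega$ is multiplicative under products. By (4.5), the product of the Berger sphere $M_{\lambda,\tau}$ with a flat two-torus has the same $\Omega$ as $S_\lambda\times S^3$. Choose the area of the torus so that the volumes agree.

By (2.3), the Ricci eigenvalues of $M_{\lambda,\tau}$ are $\lambda+2\tau^2,\ \lambda+2\tau^2,\ 2\tau^2$. A locally symmetric three-manifold has eigenvalues $(a,a,a)$ or $(a,a,0)$. So the product is not locally symmetric. ∎

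The equality of $a_2$ can be checked directly: both spaces have $R=2\lambda+6\tau^2$ and $|{\rm Riem}|^2-|{\rm Ric}|^2=2\lambda^2$.

## V. HEAT KERNEL COEFFICIENTS AT LARGE ORDER

In this section $M$ is a Riemannian locally symmetric space, $\Box$ is the scalar Laplacian and $Q=0$.

An irreducible symmetric space $G/H$ is of *split rank* if $\operatorname{rank}G=\operatorname{rank}H+\operatorname{rank}(G/H)$. By the classification, these are the odd-dimensional spheres, the compact simple groups, $SU(2n)/Sp(n)$, $E_6/F_4$, and their duals. The noncompact ones are exactly the irreducible spaces with polynomial Plancherel density. If all nonflat factors of $M$ are of split rank, $\Omega$ is an exponential times a polynomial (Ref. 7, Proposition 4.2 and Theorem 1.6). The next theorem covers all other cases.

**Theorem 2.** *Suppose that $M$ has nonflat irreducible local factors that are not of split rank. Let $\kappa$ be the largest absolute value of the sectional curvature of these factors. Then*

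$$\boxed{\;a_k=k!\,k^{\nu}\left(\frac{\kappa}{\pi^2}\right)^{k}\Bigl(C_++(-1)^kC_-+O(1/k)\Bigr)\;} \tag{5.1}$$

*with $\nu\in\mathbb Z+\frac12$ and $(C_+,C_-)\ne(0,0)$. If these factors are all of compact type, then $C_-=0$. If they are all of noncompact type, then $C_+=0$.*

In particular, the conjecture of Ref. 7 holds with every $C<\kappa/\pi^2$ and with no $C>\kappa/\pi^2$. Both constants in (5.1) are needed in general: for $S^2\times H^2$ with curvatures $\pm1$, all odd coefficients vanish.

The growth comes from the poles of the integrand in (1.2). The main task is to show that their contributions never cancel.

### A. Factorially divergent series

Put

$$\ell=\frac{2\pi}{\sqrt\kappa},\qquad A=\frac{\ell^2}4=\frac{\pi^2}\kappa,\qquad\sigma_k=\frac{\Gamma(k+\frac12)}{\sqrt\pi\,A^k}.$$

Let $\mathcal S$ be the set of real formal Laurent series $f=\sum f_kt^k$ for which there are formal Laurent series $\delta_\pm f=\sum b_i^\pm t^i$ such that, for every $N$,

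$$f_k=\sum_{i<N}\left(b_i^++(-1)^{k-i}b_i^-\right)\sigma_{k-i}+O(\sigma_{k-N}),\qquad k\to\infty. \tag{5.2}$$

The series $\delta_\pm f$ are unique. They vanish when $f$ converges, and the substitution $t\to-t$ exchanges $\delta_+$ and $\delta_-$. The following is a two-sided form of a result of Bender and Borinsky (Ref. 14).

**Lemma 3.** *$\mathcal S$ is a ring, and $\delta_\pm(fg)=f\,\delta_\pm g+g\,\delta_\pm f$.*

*Proof.* Multiplication by powers of $t$ preserves $\mathcal S$ and commutes with $\delta_\pm$. So we may assume that $f,g$ are power series with coefficients $O(\sigma_k)$. Since $\sigma_k$ is logarithmically convex,

$$\sum_{i=N}^{k-N}\sigma_i\sigma_{k-i}\le2\sigma_N\sigma_{k-N}+k\,\sigma_{N+1}\sigma_{k-N-1}=O(\sigma_{k-N}).$$

Thus $(fg)_k=\sum_{i<N}(f_ig_{k-i}+g_if_{k-i})+O(\sigma_{k-N})$. Inserting (5.2) gives the claim. ∎

### B. Gaussian averages with poles

Let $E$ be a Euclidean space of dimension $r$, identified with its dual. Call a function on $E$ *admissible* if it has the form

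$$f(\omega)=P(\omega)\prod_{\alpha\in\Delta^+}\left(\sin\frac{\alpha(\omega)}2\right)^{\varepsilon(\alpha)}, \tag{5.3}$$

where:

- $\Delta\subset E$ is a reduced crystallographic root system, possibly empty and not necessarily spanning $E$;
- $\varepsilon:\Delta\to\{\pm1\}$ is even, and $\varepsilon(\alpha+\alpha')=\varepsilon(\alpha)\varepsilon(\alpha')$ whenever all three are roots;
- $P$ is a polynomial, and every root with $\varepsilon(\alpha)=-1$ divides $P$ and has $|\alpha|^2\le\kappa$.

Such a function is analytic at the origin. Let $\Lambda$ be the set of roots $\mu$ with $\varepsilon(\mu)=-1$ and $|\mu|^2=\kappa$. For $\mu\in\Lambda$, put $\omega_\mu=2\pi\mu/\kappa$ and define the residue

$$f_\mu(y)=\left[\left(1-\frac{\mu(\omega)}{2\pi}\right)f(\omega)\right]_{\omega=\omega_\mu+y},\qquad y\in\mu^\perp.$$

**Lemma 4.** *Each $f_\mu$ is admissible on $\mu^\perp$.*

*Proof.* Put $m(\alpha)=2(\alpha,\mu)/\kappa$. Up to an overall sign, we may choose the representatives of $\pm\alpha$ in (5.3) so that $m(\alpha)\ge0$. The root $\mu$ contributes the constant $1/\pi$.

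The other roots with $m>0$ fall into pairs $\alpha$ and $\bar\alpha=m\mu-\alpha$. Following the $\mu$-string through $\alpha$ gives $\varepsilon(\bar\alpha)=(-1)^m\varepsilon(\alpha)$. At $\omega_\mu+y$ the two roots take the values $m\pi\pm\alpha(y)$.

If $m$ is odd, the two sines are equal and their exponents are opposite, so they cancel.

If $m$ is even, then $m=2$ and $|\alpha|^2=2\kappa$. Hence $\varepsilon(\alpha)=\varepsilon(\bar\alpha)=1$. The root $\alpha'=\alpha-\mu$ is orthogonal to $\mu$ and has $\varepsilon(\alpha')=-1$. The pair contributes $-\sin^2(\alpha'(y)/2)$, which changes the exponent of $\alpha'$ to $+1$.

So $f_\mu$ has the form (5.3), with root system $\Delta\cap\mu^\perp$, polynomial proportional to $P(\omega_\mu+y)$, and signs $\varepsilon\chi$. Here $\chi(\alpha')=-1$ if $\alpha'+\mu$ is a root, and $\chi(\alpha')=1$ otherwise.

To see that $\chi$ is multiplicative, take the complex semisimple Lie algebra with root system $\Delta$. Under the $\mathfrak{sl}_2$ of $\mu$, the root space of $\alpha'$ is the zero weight space of an irreducible module of dimension three or one, respectively. The Weyl element of this $SL_2$ acts on that space by $\chi(\alpha')$, and it is an automorphism of the algebra.

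Finally, a root $\alpha'$ with $\varepsilon\chi=-1$ already had $\varepsilon=-1$. It therefore obeys the length bound, and it divides $P(\omega_\mu+y)$ because $\alpha'(\omega_\mu)=0$. ∎

**Lemma 5.** *For admissible $f$, the Gaussian average $\langle f\rangle_t$ over $E$ belongs to $\mathcal S$, and*

$$\delta_-\langle f\rangle_t=0,\qquad\delta_+\langle f\rangle_t=\sum_{\mu\in\Lambda}\langle f_\mu\rangle_t, \tag{5.4}$$

*where the last averages are over $\mu^\perp$. Consequently $\delta_+^n\langle f\rangle_t$ is defined for all $n$ and vanishes for $n>r$.*

*Proof.* The case $r=0$ is trivial. Let $f^{(2k)}$ be the homogeneous part of $f$ of degree $2k$. The coefficient of $t^k$ in $\langle f\rangle_t$ is

$$w_k=(4\pi)^{-r/2}\int_Ef^{(2k)}(\omega)\,e^{-\omega^2/4}\,d\omega.$$

For $\mu\in\Lambda$, consider the cone of points $\omega=s(\omega_\mu+y)$ with $s>0$, $y\in\mu^\perp$, $|y|<r_0$. Every root $\alpha\ne\pm\mu$ with $\varepsilon(\alpha)=-1$ has $|\alpha(\omega_\mu)|<2\pi$. We can therefore choose $r_0$ small and $\ell_1>\ell$ with the following properties. The cones are disjoint. For unit $\theta$ in the cone of $\mu$, the function $z\mapsto f(z\theta)$ has in $|z|\le\ell_1$ at most simple poles at $\pm2\pi/\mu(\theta)$, and these stay away from the boundary circle.

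For unit $\theta$ outside all the cones, $f(z\theta)$ is holomorphic and uniformly bounded in a disk of some radius $\ell_2\in(\ell,\ell_1]$.

By Cauchy's theorem, $f^{(2k)}(\omega)$ equals

$$\bigl(f_\mu(y)+f_{-\mu}(-y)\bigr)s^{2k}$$

in the cone of $\mu$, and zero outside the cones, with uniform error $O((|\omega|/\ell_2)^{2k})$. The error contributes $O(\Gamma(k+r/2)(4/\ell_2^2)^k)$ to $w_k$. This is $O(\sigma_{k-N})$ for every $N$.

In a cone, $d\omega=\ell s^{r-1}ds\,dy$ and $\omega^2/4=s^2(A+y^2/4)$. Integrating over $s$ and collecting $\pm\mu$, we obtain

$$w_k=\frac{\ell\,\Gamma(k+\frac r2)}{(4\pi)^{r/2}}\sum_{\mu\in\Lambda}\int_{|y|<r_0}\frac{f_\mu(y)\,dy}{(A+y^2/4)^{k+r/2}}+O(\sigma_{k-N}).$$

Let $h$ be a homogeneous polynomial of degree $2i$, with $k>i$. The formula $\Gamma(z)a^{-z}=\int_0^\infty u^{z-1}e^{-ua}du$ gives

$$\frac{\ell\,\Gamma(k+\frac r2)}{(4\pi)^{r/2}}\int_{\mu^\perp}\frac{h(y)\,dy}{(A+y^2/4)^{k+r/2}}=\langle h\rangle_1\,\sigma_{k-i}.$$

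The region $|y|\ge r_0$ contributes an amount exponentially small relative to $\sigma_k$.

Now expand $f_\mu$ in a Taylor series. The odd terms integrate to zero, and the remainder $O(|y|^{2N})$ contributes $O(\sigma_{k-N})$. This proves (5.4). The last assertion follows from Lemma 4, since each application of $\delta_+$ lowers the dimension by one. ∎

### C. Irreducible spaces

Let $M$ be irreducible of compact type. Then $\gamma$ is positive definite. Choose a Cartan subalgebra $\mathfrak t\subset\mathfrak h$, and write the eigenvalues of $\operatorname{ad}\omega$ as $i\alpha(\omega)$. We use the following standard facts (Ref. 15).

- The centralizer $\mathfrak t\oplus\mathfrak a$ of $\mathfrak t$, where $\mathfrak a\subset\mathfrak m$, is a Cartan subalgebra of $\mathfrak g$.
- The roots vanishing on $\mathfrak a$ form a root system $\Delta\subset\mathfrak t$. The involution acts on their root spaces by multiplicative signs $\varepsilon(\alpha)$, equal to $+1$ in $\mathfrak h_{\mathbb C}$ and $-1$ in $\mathfrak m_{\mathbb C}$.
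- The involution exchanges the remaining roots in pairs. Each pair contributes the same $\mathfrak t$-weight once to $\mathfrak h_{\mathbb C}$ and once to $\mathfrak m_{\mathbb C}$.
- No root has $\varepsilon=-1$ if and only if $\mathfrak a$ is maximal abelian in $\mathfrak m$, that is, $M$ is of split rank.

The paired weights cancel in (1.2). Let $\Pi$ be the product of the $n_H$ positive roots of $\mathfrak h$. Weyl's integration formula, applied term by term, gives

$$\Omega(t)=\frac{e^{ct}\,\langle f\rangle_t}{t^{n_H}\langle\Pi^2\rangle_1},\qquad f=\Pi^2\prod_{\alpha\in\Delta^+}\left(\frac{\sin(\alpha/2)}{\alpha/2}\right)^{\varepsilon(\alpha)}, \tag{5.5}$$

with averages over $\mathfrak t$. Roots with $\varepsilon=1$ divide $\Pi$. Hence $f$ is admissible whenever $\kappa\ge|\alpha|^2$ for all roots with $\varepsilon(\alpha)=-1$.

**Lemma 6.** *Suppose that $M$ is not of split rank, and let $\kappa$ be its maximal sectional curvature. Then $f$ is admissible and $\delta_+\Omega\ne0$.*

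*Proof.* For orthonormal $X,Y\in\mathfrak m$, the sectional curvature is $|[X,Y]|^2$, and

$$|[X,Y]|=\max_{|\omega|=1}g(D(\omega)X,Y).$$

Maximizing over $X,Y$ shows that $\sqrt\kappa$ is the length of the longest weight of $\mathfrak m_{\mathbb C}$. So $f$ is admissible.

We claim that the longest weights are exactly the elements of $\Lambda$. If $\mathfrak a=0$, all weights of $\mathfrak m_{\mathbb C}$ are roots with $\varepsilon=-1$, and the claim is clear. Suppose $\mathfrak a\ne0$. Group manifolds are of split rank, so $\mathfrak g$ is simple. The involution is outer, so $\mathfrak g$ is simply laced. The paired roots become strictly shorter on restriction to $\mathfrak t$, while the roots with $\varepsilon=-1$, which exist by hypothesis, keep their length. This proves the claim.

The module $\mathfrak m_{\mathbb C}$ is irreducible or a sum of two dual irreducible modules. Hence $\Lambda$ is a single orbit of the group generated by $-1$ and the Weyl group of $\mathfrak h$. This group preserves $f$. All terms of the sum in (5.4) are therefore equal.

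Fix $\mu\in\Lambda$. Let $n$ be the number of positive roots of $\mathfrak h$ not orthogonal to $\mu$. Let $q$ be the number of pairs with $m=2$ in the proof of Lemma 4. In (5.5), only two kinds of factors of $f_\mu$ vanish at $y=0$:

- $n_H-n$ factors $\alpha(y)^2$ from $\Pi^2$;
- $q$ factors $-\alpha'(y)^2/4\pi^2+\cdots$ from the pairs with $m=2$.

All other factors are finite and nonzero there. The lowest term of $f_\mu$ is thus a nonzero multiple of the square of a nonzero real polynomial of degree $n_H-n+q$. Its Gaussian average cannot vanish. Hence $\delta_+\Omega=b\,t^{q-n}+\cdots$ with $b\ne0$. ∎

Passing to the noncompact dual replaces $\beta$ by $-\beta$, and so $\Omega(t)$ by $\Omega(-t)$. Together with (5.2), this proves Theorem 2 for irreducible spaces, with the explicit exponent

$$\nu=n-q-\tfrac12. \tag{5.6}$$

Equations (5.2), (5.4) and (5.5) also give the constant and all corrections in $1/k$.

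For the unit two-sphere, $\delta_+\Omega=2e^{t/4}$, so $a_k\sim2\,\Gamma(k+\frac12)\,\pi^{-2k-1/2}$. For $S^{2m}$ one has $n=2m-2$ and $q=m-1$, so $\nu=m-\frac32$. For every Grassmannian of subspaces of $\mathbb C^m$, whatever its rank, one has $n=m-2$ and $q=0$, so $\nu=m-\frac52$.

### D. General case

In a product, the contributions of different factors can have opposite signs. To exclude total cancellation we use the degree argument familiar from the theory of locally nilpotent derivations.

*Proof of Theorem 2.* Write $\Omega=\prod_j\Omega_j$ over the nonflat irreducible factors, and take $\kappa$ as in the theorem. For each factor, or its compact dual, the function $f$ in (5.5) is admissible. For split-rank factors the length condition is empty.

By Lemmas 3 and 5, every $\Omega_j$ lies in $\mathcal S$, as do all its iterates under $\delta_+$, and these iterates eventually vanish. For noncompact factors already $\delta_+\Omega_j=0$.

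Let $n_j$ be the largest integer with $\delta_+^{n_j}\Omega_j\ne0$, and put $n_*=\sum_j n_j$. The Leibniz rule leaves a single term:

$$\delta_+^{n_*}\Omega=\frac{n_*!}{\prod_jn_j!}\prod_j\delta_+^{n_j}\Omega_j.$$

It is nonzero because formal Laurent series form a field.

Suppose that $\kappa$ is attained by a compact factor that is not of split rank. Lemma 6 gives $n_*\ge1$, and therefore $\delta_+\Omega\ne0$. If $\kappa$ is attained by a noncompact factor of this kind, the substitution $t\to-t$ gives $\delta_-\Omega\ne0$.

Let $i_0$ be the lowest power of $t$ occurring in $\delta_+\Omega$ or $\delta_-\Omega$. Then (5.2) and Stirling's formula give (5.1) with $\nu=-i_0-\frac12$.

Finally, $\delta_-$ annihilates the series of compact factors, $\delta_+$ those of noncompact factors, and both annihilate those of split-rank factors. This gives the last two assertions. ∎

## VI. CONCLUDING REMARKS

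The Gaussian average of Ref. 1 needs only an invariant quadratic form on a transitive Lie algebra. On the diagonal, the whole effect of torsion is to replace the holonomy algebra by that of $\nabla$ and to add $T^2/96$ to the exponent. Since Theorem 1 holds in every signature, it settles at the level of HMDS coefficients the question of Lorentzian continuation raised in Ref. 1.

The results have the following limits.

- Theorem 1 concerns the expansion (2.1), and does not give the exponentially small global terms.
- On tensor bundles with $T\ne0$, it applies to the connection with torsion, not to the Levi-Civita connection.
- The manifolds in Corollary 2 are not claimed to be isospectral. The corollary shows that scalar heat invariants cannot decide whether the spectrum detects local symmetry, a question recalled in Ref. 16.
- Theorem 2 is proved for symmetric spaces only. On other naturally reductive spaces the poles in (4.4) can be multiple and $\beta$ can be indefinite, and the large-order problem there is left open.

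## REFERENCES

1. I. G. Avramidi, J. Math. Phys. **37**, 374 (1996), hep-th/9406047.
2. I. G. Avramidi, Commun. Math. Phys. **288**, 963 (2009), math/0701489.
3. J.-M. Bismut, *Hypoelliptic Laplacian and Orbital Integrals* (Princeton University Press, 2011).
4. J. S. Dowker, Ann. Phys. **62**, 361 (1971); A. Benabdallah, Bull. Soc. Math. France **101**, 265 (1973); R. Camporesi, Phys. Rep. **196**, 1 (1990).
5. S. Hong, *A Lie-algebraic approach to the local index theorem on compact homogeneous spaces*, arXiv:1210.5855.
6. M. van den Berg, P. Gilkey and K. Kirsten, *Growth of heat trace and heat content asymptotic coefficients*, arXiv:1105.1762.
7. P. Gilkey and R. J. Miatello, *Growth of heat trace coefficients for locally symmetric spaces*, arXiv:1109.6228.
8. S. Li, Y. Li and X. Tang, *Heat kernel and resurgence*, arXiv:2606.21909; see also G. V. Dunne, *Borel summation and analytic continuation of the heat kernel on hyperbolic space* (2021).
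9. B. S. De Witt, *Dynamical Theory of Groups and Fields* (Gordon and Breach, 1965); N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators* (Springer, 1992), Chap. 2.
10. K. Nomizu, Amer. J. Math. **76**, 33 (1954); B. Kostant, Proc. Natl. Acad. Sci. USA **42**, 258 and 354 (1956); I. Agricola, *The Srní lectures on non-integrable geometries with torsion*, Arch. Math. (Brno) **42**, suppl., 5 (2006).
11. A. Medina and P. Revoy, Ann. Sci. École Norm. Sup. **18**, 553 (1985).
12. M. Duflo, Ann. Sci. École Norm. Sup. **10**, 265 (1977); A. Alekseev and E. Meinrenken, Math. Res. Lett. **10**, 253 (2003).
13. N. Shtykov and D. V. Vassilevich, J. Phys. A **28**, L37 (1995); J. S. Dowker, *Effective actions on the squashed three-sphere*, hep-th/9812202.
14. E. A. Bender, J. London Math. Soc. (2) **9**, 451 (1975); M. Borinsky, Electron. J. Combin. **25**(4), P4.1 (2018).
15. A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed. (Birkhäuser, 2002), Secs. VI.6–VI.8.
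16. T. Arias-Marco and D. Schueth, *Local symmetry of harmonic spaces as determined by the spectra of small geodesic spheres*, arXiv:1001.1611.
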